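\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\area{\operatorname{area}}
\def\sing{\operatorname{Sing}}
\def\C{\mathbb C}
\def\hc{\widehat{\mathbb C}}
\def\E{\mathbb E}
\def\J{\mathcal J}
\def\I{\mathcal I}
\def\U{\mathcal U}
\def\eps{\varepsilon}

\begin{document}
\title{Positive measure sets of ergodic Nevanlinna functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove a transcendental version of the theorems of Jakobson and Rees. Among the meromorphic functions whose Schwarzian derivative is a given polynomial of degree at most one, a set of positive measure consists of Collet--Eckmann maps with an ergodic invariant probability measure equivalent to area. This set has density one at every Misiurewicz function. The density statement is false in every higher degree. The positive result comes from a theorem on all Speiser functions of order less than two, and it also holds in the tangent family.

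\medskip
\emph{Mathematics Subject Classification}: 37F10 (primary), 30D05, 37D25 (secondary).

\medskip
\emph{Keywords}: Meromorphic functions, Schwarzian derivatives, Collet--Eckmann condition, invariant measures, parameter exclusion.
\end{abstract}

\section{Introduction and main results}

Let $f:\C\to\hc$ be a transcendental meromorphic function. The largest open set on which all its iterates are defined and normal is the \emph{Fatou set}, and the complement $\J(f)$ in $\hc$ is the \emph{Julia set}. We write $\sing(f^{-1})$ for the set of critical and asymptotic values in $\hc$. If this set is finite, then $f$ belongs to the \emph{Speiser class}, and it is \emph{hyperbolic} if each singular value is attracted by an attracting cycle. Background can be found in \cite{Ber}.

Basic examples are the \emph{Nevanlinna functions}, the solutions of
\begin{equation}\label{schw}
\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2=2p,
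\end{equation}
where $p\not\equiv0$ is a polynomial of degree $m$. They have order $(m+2)/2$, no critical points and at most $m+2$ asymptotic values. For $m=0$ they include the maps $\lambda\tan z$, and for $m=1$ they are quotients of Airy functions. Their iteration goes back to Devaney and Keen \cite{DK}; see also \cite{KK}. Cui \cite{Cui} showed that if $\infty$ is not an asymptotic value, then the set $\I(f)$ of points tending to $\infty$ under iteration has Hausdorff dimension $(m+2)/(m+4)$. The dimension of escaping sets has since been studied in much greater generality \cite{AC,BCu,FS,MU2}. Cui's formula says that escaping orbits are rare. We ask what the remaining orbits do when both the point and the function are chosen at random. It turns out that the degree $m$ is again decisive.

Jakobson \cite{Jak} proved that non-hyperbolic maps with an absolutely continuous invariant probability measure have positive measure in the real quadratic family. Rees \cite{Rees} proved the corresponding theorem for rational maps, and Aspenberg \cite{Asp} obtained the Collet--Eckmann condition there. An asymptotic value changes the problem, because it acts like a critical value of infinite order. Dobbs \cite{D2} showed that in the exponential family the Misiurewicz parameters are density points of the \emph{hyperbolic} ones. For a single meromorphic function with non-recurrent singular values, the existence of a finite absolutely continuous invariant measure depends on an integrability condition; see Kotus and \'Swi\k{a}tek \cite{KS}, Dobbs \cite{D1}, and, for Nevanlinna functions, Mayer and Urba\'nski \cite{MU1}. In real dynamics, Thunberg \cite{Thu} proved a Jakobson theorem for flat critical points, under a restriction on the flatness. We know of no earlier theorem of Rees type for maps with asymptotic values.

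\medskip
Let $f$ be in the Speiser class, with $\infty\notin\sing(f^{-1})$. We call $f$ a \emph{Misiurewicz function} if every singular value $v$ is mapped by an iterate onto a repelling cycle and $f^n(v)\notin\sing(f^{-1})$ for $n\geq1$. We call $f$ \emph{stochastic} if it has the following three properties.
\begin{itemize}
\item[(a)] (Collet--Eckmann condition) The orbit of every singular value $v$ is defined for all time, and $\liminf_{n\to\infty}n^{-1}\log\|(f^n)'(v)\|>0$, where the norm is taken in the spherical metric.
\item[(b)] $\J(f)=\hc$.
\item[(c)] $f$ preserves an ergodic probability measure which is equivalent to area.
\end{itemize}
The set $\mathcal N_p$ of solutions of \eqref{schw} consists of the functions $M\circ f$, where $f$ is one solution and $M\in\mathrm{PSL}_2(\C)$ is a M\"obius transformation. Measure and density in $\mathcal N_p$ refer to Haar measure on this group.

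\begin{theorem}\label{thm1}
Let $p\not\equiv0$ be a polynomial of degree $m$.
\begin{itemize}
\item[\rm(i)] If $m\leq1$, then the stochastic functions have positive measure in $\mathcal N_p$, and they have density one at every Misiurewicz function in $\mathcal N_p$.
\item[\rm(ii)] If $m\geq2$, then the functions with an attracting cycle have positive lower density at every Misiurewicz function in $\mathcal N_p$.
\end{itemize}
\end{theorem}

Thus a Misiurewicz Nevanlinna function is a density point of stochastic maps if and only if its order is less than two. Here is a heuristic reason. If the order is $\rho$, then a random point is mapped to within $e^{-t}$ of an asymptotic value with probability about $t^{-2/\rho}$. Such an event destroys the expansion gained in $n$ steps once $t$ is a large multiple of $n$, and $\sum n^{-2/\rho}$ converges exactly when $\rho<2$.

Part (i) does not depend on the differential equation. Let $f$ be a Misiurewicz function, and let $\lambda\mapsto M_\lambda$ be a holomorphic curve of M\"obius transformations with $M_0=\mathrm{id}$. We call the curve \emph{non-degenerate} if there is no singular value $v$ whose preperiodic relation persists, for all small $\lambda$, for the singular value $M_\lambda(v)$ of $M_\lambda\circ f$. We shall see that the family $f+\lambda$ is always non-degenerate.

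\begin{theorem}\label{thm2}
Let $f$ be a Misiurewicz function in the Speiser class. Suppose that $f$ has order less than two or, more generally, that
\begin{equation}\label{int}
\int_{\C}\left(\log^+\frac1{\chi(f(z),\sing(f^{-1}))}\right)^{\gamma_0}d\area_\chi(z)<\infty\quad\text{for some }\gamma_0>1 .
\end{equation}
Then the set of $M\in\mathrm{PSL}_2(\C)$ for which $M\circ f$ is stochastic has density one at the identity. Along every non-degenerate curve, the set of $\lambda$ for which $M_\lambda\circ f$ is stochastic has density one at $0$.
\end{theorem}

\begin{corollary}
The set of $\lambda\in\C$ for which $\lambda\tan z$ is stochastic has positive area. If $g$ is any transcendental meromorphic function of order less than two with at most three singular values, then $M\circ g$ is stochastic for a set of $M$ of positive measure. In particular, hyperbolic maps do not have full measure in these families.
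\end{corollary}

\begin{remark}
Condition \eqref{int} also holds for elliptic functions, by periodicity. For Nevanlinna functions with $m\geq2$ the integral diverges already for $\gamma_0=1$. The case $\gamma_0=1$ is essentially the condition that appears for single maps in \cite{KS,D1}.
\end{remark}

\begin{remark}
Theorem \ref{thm1}(ii) is not vacuous in any degree. By Nevanlinna's theorem \cite{Nev} there are, for every $m$, Nevanlinna functions with at most three distinct asymptotic values, and Lemma \ref{exist} below applies to them. We do not prove that the stochastic functions have measure zero when $m\geq2$.
\end{remark}

The general plan of binding returns to the singular orbits and excluding parameters comes from \cite{BC,Rees}, and our distortion sums are like those of Tsujii \cite{Tsu}. The usual large deviation estimates are not available, since the depth of a return has only a polynomial tail. We replace them by two devices. The first is a Coifman--Rochberg weight \cite{CR}, whose mean over any disk is controlled by its value at any point of the disk. The second is a singular metric in which every binding period expands. Together they give an inequality of the kind known in billiards as a growth lemma \cite{CM}, and Markov's inequality then suffices for the exclusion. The attracting cycles in Theorem \ref{thm1}(ii) arise by the same mechanism as in \cite{D2}.

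\medskip
\noindent\emph{Notations.} The spherical distance is $\chi$, normalised so that $\hc$ has diameter $\pi$. Spherical and Euclidean disks are written $B(z,r)$ and $D(z,r)$, and $\langle\Phi\rangle_B$ is the mean of $\Phi$ over $B$. The norm $\|g'\|$ refers to the spherical metric on $\hc$ and to the Euclidean metric on the parameter plane. A dot denotes the derivative in $\lambda$. The letters $c$ and $C$ denote positive constants which may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.

\section{Preliminaries}

Unless stated otherwise, $f$ is a Misiurewicz function. Put
$$S=\sing(f^{-1}),\qquad P=\bigcup_{n\geq0}f^n(S),\qquad Z=f^{-1}(S)\cup\{\infty\},\qquad d(w)=\chi(w,S).$$
The set $P$ is finite and disjoint from $Z$. It has at least three points, since $S$ has at least two. For $z\notin Z$ put
$$\ell(z)=\frac{d(f(z))}{\|f'(z)\|}.$$

\bigskip
\noindent\emph{Local distortion.} Koebe's theorems hold in the spherical metric, with uniform constants, for univalent maps on disks of radius at most one whose images omit a disk of fixed radius. To see this, rotate the centre of the omitted disk to $\infty$.

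\begin{lemma}\label{tile}
There is $c_1>0$ such that for $z\notin Z$ the disk $B(z,c_1\ell(z))$ does not meet $Z$, and all $\tilde z$ in this disk satisfy
$$\frac12\leq\frac{d(f(\tilde z))}{d(f(z))}\leq2,\qquad\left|\log\frac{\|f'(\tilde z)\|}{\|f'(z)\|}\right|\leq C\,\frac{\chi(z,\tilde z)}{\ell(z)} .$$
In particular, $\ell(z)\leq C\chi(z,Z)\leq C$.
\end{lemma}

\begin{proof}
Fix two disjoint closed disks. If $c$ is small, then $B(f(z),c\,d(f(z)))$ misses $S$ and one of these two disks. The branch of $f^{-1}$ sending $f(z)$ to $z$ is univalent there and omits a disk of fixed radius. Apply Koebe's theorems to this branch.
\end{proof}

\begin{lemma}\label{elem}
For each $C_0\geq1$ there is $C_1$ with the following property. Let $g:D(a,2R)\to\hc$ be holomorphic, with $\alpha/C_0\leq\|g'\|\leq C_0\alpha$ and $C_0\alpha R\leq1/2$. Then $\log\|g'\|$ is $(C_1/R)$-Lipschitz on $D(a,R)$. Every disk of radius $R/C_1$ centred in $D(a,R)$ is mapped injectively onto a set containing a disk of radius $\alpha R/C_1^2$. The image under $g$ of area on $D(a,R)$ has density at most $C_1\alpha^{-2}$.
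\end{lemma}

\begin{proof}
After a rotation, $g(a)=0$ and $|g|<1$. The harmonic function $\log|g'|$ differs from $\log\alpha$ by a bounded amount, so $|g''/g'|\leq C/R$ on $D(a,3R/2)$. This gives the first two claims. It also shows that $g$ has bounded valence on $D(a,R)$, which gives the third.
\end{proof}

\noindent\emph{Perturbation of orbits.} Let $\U$ be a small neighbourhood of the identity in $\mathrm{PSL}_2(\C)$, and let $|M-\tilde M|$ be the distance in a chart. We may assume that $0.9\leq\|M'\|\leq1.1$ for $M\in\U$, and that $M(w)$ and $\log\|M'(w)\|$ are Lipschitz functions of $(M,w)$. The \emph{$M$-orbit} of $w$ is given by
$$w_0=w,\qquad z_j=M(w_j),\qquad w_{j+1}=f(z_j).$$
Thus $(z_j)$ is an orbit of $M\circ f$, and $(w_j)$ is an orbit of the conjugate map $f\circ M$, whose singular set is $S$ for every $M$. The orbit \emph{survives to time $n$} if $z_0,\dots,z_{n-1}\notin Z$. In that case we put
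$$\Lambda_j=\left\|\left((f\circ M)^j\right)'(w)\right\|\quad(0\leq j\leq n),\qquad A_n=\sum_{j=1}^n\frac{\Lambda_j}{d(w_j)} .$$

\begin{lemma}\label{shadow}
There is $\kappa\in(0,1)$ with the following property. Let $M,\tilde M\in\U$, and let the $M$-orbit of $w$ survive to time $n$. Suppose that
$$\xi:=\chi(w,\tilde w)+|M-\tilde M|\sum_{j=0}^n\Lambda_j^{-1}\qquad\text{satisfies}\qquad\xi A_n\leq\kappa .$$
Then the $\tilde M$-orbit of $\tilde w$ survives to time $n$, and for $0\leq j\leq n$ we have
$$\chi(z_j,\tilde z_j)\leq C\xi\Lambda_j,\qquad|\log(\tilde\Lambda_j/\Lambda_j)|\leq C\xi A_n .$$
Moreover, $1/2\leq d(\tilde w_j)/d(w_j)\leq2$ for $1\leq j\leq n$.
\end{lemma}

\begin{proof}
Put $e_j=\chi(w_j,\tilde w_j)$ and $a_j=\Lambda_{j+1}/d(w_{j+1})$. Then $a_j\asymp\Lambda_j/\ell(z_j)\geq c\Lambda_j$. For a fixed constant $C'\geq1$ we have
$$\chi(z_j,\tilde z_j)\leq\|M'(w_j)\|\left(e^{Ce_j}e_j+C'|M-\tilde M|\right).$$
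Suppose that $j<n$ and $e_l\leq2C'\xi\Lambda_l$ for $l\leq j$. Since $|M-\tilde M|\leq\xi\Lambda_j$, we get $\chi(z_j,\tilde z_j)\leq C\xi\Lambda_j\leq C\xi a_j\ell(z_j)$. If $\kappa$ is small, Lemma \ref{tile} applies and gives
$$\frac{e_{j+1}}{\Lambda_{j+1}}\leq e^{C\xi a_j}\left(\frac{e_j}{\Lambda_j}+\frac{C'|M-\tilde M|}{\Lambda_j}\right).$$
Iterating this inequality yields $e_{j+1}\leq e^{C\kappa}C'\xi\Lambda_{j+1}\leq2C'\xi\Lambda_{j+1}$, which completes the induction. The same estimates show that the logarithms of the two derivatives at step $j$ differ by at most $C\xi a_j$. Now sum over $j$.
\end{proof}

\noindent\emph{Misiurewicz functions.} The next two lemmas are standard.

\begin{lemma}\label{expand}
For each compact set $Y\subset\hc\setminus P$ there are $c>0$ and $q>1$ with the following property. If $w,f^n(w)\in Y$ and $j$ of the points $w,\dots,f^{n-1}(w)$ lie in $Y$, then $\|(f^n)'(w)\|\geq cq^j$. Moreover, $\|(f^n)'(w)\|$ is unbounded whenever the orbit of $w$ avoids $Z$. In particular, $\J(f)=\hc$.
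\end{lemma}

\begin{proof}
Let $\Omega=\hc\setminus P$. The map $f:\C\setminus f^{-1}(P)\to\Omega$ is a covering, and its domain lies in $\Omega\setminus\{\infty\}$. So $f$ expands the hyperbolic metric of $\Omega$, by a definite factor on $Y$. This proves the first claim. An orbit avoiding $Z$ either lands in $P$, and then on a repelling cycle, or lies outside a fixed small neighbourhood of $P$ infinitely often. Its derivatives are unbounded in both cases. Only countably many orbits meet $Z$, so the Fatou set is empty.
\end{proof}

\begin{lemma}\label{start}
Let $(M_\lambda)$ be a non-degenerate curve, let $v\in S$, and consider the $M_\lambda$-orbit of $v$. There is an integer $\nu\geq1$ such that for every small $r$ there is $N$, with $1\leq N\leq C\log(1/r)$, for which
$$\|\dot w_N\|\asymp1/r,\qquad\Lambda_N\asymp r^{-\nu},\qquad\chi(w_N,P)\geq c\qquad\text{for }r/4<|\lambda|<2r.$$
Moreover, there are a compact set $W\subset\hc\setminus Z$ and a constant $K_1$, depending only on $f$, such that for these $\lambda$ and $0\leq n\leq N$ we have
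$$z_n\in W,\qquad A_n\leq K_1\Lambda_n,\qquad\Lambda_n\geq K_1^{-1}e^{n/K_1}.$$
\end{lemma}

\begin{proof}
Let $f^{n_0}(v)$ be periodic of period $l$. This point continues to a repelling periodic point of $f\circ M_\lambda$, with multiplier $\sigma(\lambda)$ and a linearising map $\Psi_\lambda$ that depends holomorphically on $\lambda$. While the orbit stays near the cycle,
$$w_{n_0+jl}(\lambda)=\Psi_\lambda\left(\sigma(\lambda)^j\tau(\lambda)\right).$$
By non-degeneracy, $\tau(\lambda)=\lambda^\nu(\tau_0+O(\lambda))$ with $\tau_0\neq0$. Fix a small $\delta_1$ depending only on $f$. Let $j$ be maximal with $|\sigma(0)^j\tau_0|(4r)^\nu\leq\delta_1$, and put $N=n_0+jl$.

Since $j=O(\log(1/r))$, we have $\sigma(\lambda)^j/\sigma(0)^j\to1$ uniformly for $|\lambda|\leq4r$ as $r\to0$. Hence $w_N(r\zeta)-\Psi_0(\beta\zeta^\nu)\to0$ uniformly for $|\zeta|\leq3$, where $\beta=\sigma(0)^j\tau_0r^\nu$ satisfies $|\beta|\asymp1$. Up to time $N$, the point $z_n$ stays close to $f^n(v)$, and $\Lambda_n\asymp|\sigma(0)|^{n/l}$ with constants depending only on $f$. All claims follow, using Cauchy's estimate for $\dot w_N$.
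\end{proof}

\begin{lemma}\label{lines}
The curve $M_\lambda(z)=z+\lambda$ is non-degenerate. So is the curve $\exp(\lambda X)$, for almost every $X\in\mathfrak{sl}_2(\C)$.
\end{lemma}

\begin{proof}
For the first curve, $w_0=v$ and $w_{n+1}(\lambda)=f(w_n(\lambda)+\lambda)$. Let $G_n$ be the set of $\lambda\in\C$ for which $w_1,\dots,w_{n-1}$ are finite. Since $\infty\notin S$, the function $f$ has infinitely many poles. In particular $w_1$ has a pole. Near a pole of $w_n$, the function $w_n(\lambda)+\lambda$ takes all large values, so $w_{n+1}$ has poles in $G_{n+1}$. By induction, each $G_n$ is a domain with countable complement, on which $w_n$ is non-constant and has a pole. If $w_n=w_{n'}$ near $0$ with $n'<n$, then this identity holds on $G_n$. That is impossible at a pole of $w_n$.

Hence each preperiodic relation defines a proper analytic subset of a neighbourhood of the identity. Almost no complex line through $0$ in $\mathfrak{sl}_2(\C)$ is locally contained in the preimage of one of these sets under $\exp$.
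\end{proof}

For a Borel set $G\subset\mathfrak{sl}_2(\C)\cong\C^3$, the proportion of $G$ in the ball of radius $r$ about $0$ is the mean over all unit vectors $X$ of
\begin{equation}\label{polar}
\frac3{\pi r^6}\int_{|\lambda|<r}\mathbf 1_G(\lambda X)\,|\lambda|^4\,d\area(\lambda).
\end{equation}
By Lemma \ref{lines}, dominated convergence and Fatou's lemma, it is therefore enough to prove our density statements along non-degenerate curves.

\begin{lemma}\label{exist}
If $g$ is a transcendental meromorphic function with at most three singular values, then $M\circ g$ is a Misiurewicz function for some $M\in\mathrm{PSL}_2(\C)$.
\end{lemma}

\begin{proof}
We may assume that the singular values are among $0,1,\infty$ and, by Picard's theorem, that $g$ has infinitely many zeros. On each component of $\{|g|\leq1/4\}$ that contains a zero, $g$ is a power of a conformal coordinate. These components are compact and tend to $\infty$. Choose four of them, $U_0,\dots,U_3$, and let $k$ be the product of the four degrees. There are holomorphic functions $a_j(t)\in U_j$ with $g(a_j(t))=t^k$ for $|t|^k\leq1/4$. The cross-ratio
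$$R(t)=\frac{(a_0-a_1)(a_2-a_3)}{(a_0-a_3)(a_2-a_1)}$$
has no zeros. If $U_2,U_3$ are fixed and $U_0,U_1$ are far enough out, then $|R|<1/4$. By Rouch\'e's theorem, $R(t)=t^k$ for some $t\neq0$. For this $t$, let $M$ send $0,1,\infty$ to $a_1,a_2,a_3$. Then $M(t^k)=a_0$. So $M\circ g$ maps all four points $a_j$ to $a_0$, and its singular values are among $a_1,a_2,a_3$.

It remains to see that the non-critical fixed point $a_0$ is repelling. Consider the covering of $\hc\setminus\{a_0,\dots,a_3\}$ by the punctured unit disk associated with the puncture $a_0$. The local inverse of $M\circ g$ at $a_0$ lifts to a self-map of the unit disk fixing $0$. This is not a rotation, since inverse branches omit $\infty$. Schwarz's lemma gives the claim.
\end{proof}

\noindent\emph{Functions of order less than two.} We check that \eqref{int} holds if $f$ has order $\rho<2$. Let $v\in S$ and $g=1/(f-v)$. In the standard notation of \cite{Hay}, the Poisson--Jensen formula gives
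$$\log^+|g(z)|\leq3m(2r,g)+\sum_{|b|<2r}\log\frac{4r}{|z-b|}\qquad(|z|\leq r),$$
where $b$ runs over the poles of $g$. Each term of the sum has bounded $L^{\gamma_0}$-norm for normalised area on $D(0,r)$. For $r\geq1$ the number of terms is at most $C(T(4r,f)+1)$. Hence the integral in \eqref{int} is at most $C\sum_{j\geq0}4^{-j}(T(2^{j+2},f)+1)^{\gamma_0}$. This is finite if $\gamma_0\rho<2$.

\bigskip
\noindent\emph{Second order differential equations.} A Nevanlinna function $f$ is a quotient $y_1/y_2$ of solutions of $y''+py=0$. Put $\rho=(m+2)/2$. We need two consequences of the asymptotic integration of this equation; see \cite{Hil} or \cite[Section 2]{Cui}. First, $|y_j(z)|\leq\exp(C(1+|z|)^\rho)$. Since the Wronskian is constant, this gives
\begin{equation}\label{N1}
\|f'(z)\|\geq\exp\left(-C(1+|z|)^\rho\right)\qquad(z\in\C).
\end{equation}
Second, for every asymptotic value $v$ there is an open sector $\Sigma$ such that
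\begin{equation}\label{N2}
\chi(f(z),v)\leq\exp(-c|z|^\rho)\qquad\text{for large }z\in\Sigma .
\end{equation}

\section{The estimate of the measure}

In this section we prove Theorem \ref{thm2}. Fix $\gamma$ with $1<\gamma<\min\{\gamma_0,2\}$ and $\eps>0$ with $(1+\eps)^2<\gamma$. Put $\theta=(1+\eps)/\gamma$, so that $\theta(1+\eps)<1$.

\bigskip
\noindent\emph{A weight and a metric.} For $w\notin S$ define the depth $h$ and the density $\mu$ by
$$h(w)=1+\log\frac\pi{d(w)}\geq1,\qquad\mu(w)=\frac1{d(w)\sqrt{h(w)}}\geq c .$$
By \eqref{int}, the function $G=(h\circ f)^{\gamma_0}$ is integrable. Let $G^*(z)$ be the supremum of $\langle G\rangle_B$ over all spherical disks $B$ containing $z$. Put $\omega=(G^*)^{\gamma/\gamma_0}$ outside $Z$, and $\omega=\infty$ on $Z$. Then $\omega$ is bounded on compact subsets of $\hc\setminus Z$, and
\begin{equation}\label{A1}
\omega\geq(h\circ f)^\gamma\geq1,\qquad\langle\omega\rangle_B\leq C\omega(z)\quad\text{for every disk $B$ and every $z\in B$}.
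\end{equation}
The last inequality is due to Coifman and Rochberg \cite{CR}. To prove it, write $G=G_1+G_2$, where $G_1$ is the restriction of $G$ to $3B$. The weak type inequality for the maximal function gives $\langle(G_1^*)^{\gamma/\gamma_0}\rangle_B\leq C\langle G\rangle_{3B}^{\gamma/\gamma_0}$, while $G_2^*\leq CG^*(z)$ on $B$. In particular, $\omega$ is integrable.

Define $\varrho=0$ on $Z$ and
$$\varrho(z)=\frac1{\|f'(z)\|\,\mu(f(z))}=\ell(z)\sqrt{h(f(z))}\qquad(z\notin Z).$$

\begin{lemma}\label{rho}
The function $\varrho$ is continuous on $\hc$. For $z\in\hc$ and $\tilde z\notin Z$,
$$\varrho(z)\leq C\left(\varrho(\tilde z)+\chi(z,\tilde z)\,\omega(\tilde z)^{1/(2\gamma)}\right).$$
\end{lemma}

\begin{proof}
Let $z\notin Z$ and $B=B(z,c_1\ell(z))$. By Lemma \ref{tile} and \eqref{A1}, we have $\ell(z)^2h(f(z))^\gamma\leq C\int_B\omega$. Hence
$$\varrho(z)\leq C\ell(z)^{1-1/\gamma}\left(\int_B\omega\right)^{1/(2\gamma)} .$$
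Since $\ell(z)\leq C\chi(z,Z)$, this proves continuity. If $\tilde z\in B$, then $\varrho(z)\asymp\varrho(\tilde z)$. Otherwise put $t=\chi(z,\tilde z)$. Then $\ell(z)\leq Ct$ and $B\subset B(\tilde z,2t)$, so $\int_B\omega\leq Ct^2\omega(\tilde z)$ by \eqref{A1}. This gives the inequality.
\end{proof}

\noindent\emph{Binding.} For the $M$-orbit of a singular value put $L_n=1+\log^+A_n$, and consider the conditions
\begin{align}
\sum_{j=0}^n\omega(z_j)&\leq K_0L_n^{1+\eps},\label{R1}\\
A_n&\leq K_0L_n^{\theta/2}\max_{1\leq j\leq n}\Lambda_j\,\mu(w_j).\label{R2}
\end{align}
The second is void for $n=0$. Choose $K_0\geq1$, depending only on $f$ and $\omega$, so that both conditions hold for $n\leq N$ in Lemma \ref{start}. We say that $M$ is \emph{regular up to level $t$} if, for every $v\in S$, they hold for all $n$ such that the $M$-orbit of $v$ survives to time $n$ and $L_n\leq t$.

Let $C_1$ be the constant of Lemma \ref{elem} for $C_0=3$. Fix an integer $b\geq3$ with $2^b\geq8C_1$, and put $K=12\cdot2^b$.

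\begin{lemma}\label{bind}
After shrinking $\U$, there are $\eta_0\in(0,1]$ and $C$ with the following property. Let $w\notin S$, and write $d=d(w)$ and $h=h(w)$. Let $M\in\U$ be regular up to level $h$. Then there is $k\geq1$ such that the $M$-orbit of $w$ survives to time $k-1$, and
\begin{itemize}
\item[\rm(i)] $dA_{k-1}\leq C$;
\item[\rm(ii)] $k\leq Ch^{1+\eps}$ and $\sum_{j<k}\Lambda_j^{-1}\leq\exp(Ch^{1+\eps})$;
\item[\rm(iii)] $\sum_{j<k}\langle\omega\rangle_{B(z_j,d\Lambda_j)}\leq Ch^{1+\eps}$;
\item[\rm(iv)] $K\mu(w)\varrho(z)\leq\Lambda_{k-1}$ for all $z\in B(z_{k-1},\eta_0d\Lambda_{k-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $h\geq h_0$. The number $h_0$ is chosen below, and the constants in this case do not depend on it. Take $v\in S$ with $\chi(w,v)=d$, and mark the quantities belonging to the $M$-orbit of $v$ with a bar.

Suppose that this orbit survives to time $n$ and that $d\bar A_n\leq\kappa$. Then $\bar L_n\leq h$, so \eqref{R1} gives
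\begin{equation}\label{sumbar}
n+1\leq\sum_{j=0}^n\omega(\bar z_j)\leq K_0h^{1+\eps}.
\end{equation}
Hence there is a largest such $n$, which we fix. As $\omega(\bar z_n)<\infty$, the orbit survives to time $n+1$, and so $d\bar A_{n+1}>\kappa$. We claim that
\begin{equation}\label{exit}
d\,\bar\Lambda_k\,\mu(\bar w_k)\geq ch^{-\theta/2}\qquad\text{for some }1\leq k\leq n+1.
\end{equation}
If $d\bar A_n\geq\kappa/2$, this follows from \eqref{R2}. Otherwise $d\bar\Lambda_{n+1}/d(\bar w_{n+1})\geq\kappa/2$. Since $h(\bar w_{n+1})\leq\omega(\bar z_n)^{1/\gamma}\leq Ch^\theta$, we can then take $k=n+1$.

By Lemma \ref{shadow} with $\xi=d$, for $j<k$ we have $\Lambda_j\asymp\bar\Lambda_j$ and $\chi(z_j,\bar z_j)\leq Cd\Lambda_j$, and $d(w_j)\asymp d(\bar w_j)$ if $j\geq1$. This gives (i). Together with \eqref{A1} and \eqref{sumbar} it gives (iii). Since $\ell\leq C$, we have
$$\bar\Lambda_{j+1}/\bar\Lambda_j\geq c\,d(\bar w_{j+1})\geq\exp(-C\omega(\bar z_j)),$$
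so (ii) also follows from \eqref{sumbar}.

Put $R=d\bar\Lambda_{k-1}$. Inequality \eqref{exit} says that $\varrho(\bar z_{k-1})\leq CRh^{\theta/2}$, and \eqref{sumbar} gives $\omega(\bar z_{k-1})^{1/(2\gamma)}\leq Ch^{\theta/2}$. Every $z\in B(z_{k-1},d\Lambda_{k-1})$ lies within $CR$ of $\bar z_{k-1}$. So Lemma \ref{rho} yields $\varrho(z)\leq CRh^{\theta/2}$, that is,
$$\mu(w)\varrho(z)\leq Ch^{-(1-\theta)/2}\Lambda_{k-1}.$$
This gives (iv) if $h_0$ is large enough.

Now consider the compact set $\{h\leq h_0\}$, and first let $M=\mathrm{id}$. For each $w$ in this set there is $k$ such that the orbit survives to time $k-1$ and $K\mu(w)\varrho(z_{k-1})<\Lambda_{k-1}$. If the orbit meets $Z$, let $k-1$ be the first time it does so. Otherwise use Lemma \ref{expand} and $\mu\geq c$. Since $\varrho$ is continuous, the strict inequality persists under small changes of $M$, $w$ and $z_{k-1}$. A finite cover therefore gives (iv), with $k$ and $A_{k-1}$ bounded and $\Lambda_j\asymp1$ for $j<k$. Then (i) and (ii) are clear, and (iii) holds because $\omega$ is integrable.
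\end{proof}

\noindent\emph{Subdivision of parameter squares.} Fix a non-degenerate curve $(M_\lambda)$ and $v\in S$, and let $w_j(\lambda)$, $z_j(\lambda)$ denote the $M_\lambda$-orbit of $v$. From now on constants may depend on the curve and on a small number $\eta>0$, which is fixed in the next lemma. The constants in terms written $C\eta$ or $O(\eta)$ do not depend on $\eta$.

For a dyadic square $Q$ with side $|Q|$ and centre $\lambda_Q$, put $D_Q=D(\lambda_Q,2|Q|)$. We call $(Q,n)$ a \emph{piece} if, throughout $D_Q$, we have $M_\lambda\in\U$, the orbit survives to time $n$, and
$$\frac12\leq\frac{\|\dot w_n(\lambda)\|}{\|\dot w_n(\lambda_Q)\|}\leq2,\qquad0<s(Q):=|Q|\,\|\dot w_n(\lambda_Q)\|\leq\eta\,d(w_n(\lambda_Q)).$$
Write $d(Q)$, $h(Q)$, $\mu(Q)$ for the values of $d,h,\mu$ at $w_n(\lambda_Q)$. For small $\eta$, they agree up to a factor $2$ with the values at $w_n(\lambda)$ for all $\lambda\in D_Q$, and $h(w_n(\lambda))\leq h(Q)+1$. Put
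$$u(Q)=s(Q)\mu(Q),\qquad V(Q)=u(Q)^{-2\gamma}.$$
Thus $u(Q)$ is the size of $w_n(Q)$ in the metric $\mu$. Since $u(Q)\leq h(Q)^{-1/2}$, we have
\begin{equation}\label{hV}
h(Q)^\gamma\leq V(Q).
\end{equation}
Let $C_2$ be four times the constant of Lemma \ref{bind}, and put
$$e(Q)=\frac{|Q|}{s(Q)}\exp\left(C_2h(Q)^{1+\eps}\right).$$
This number bounds the effect of the variation of the map over $D_Q$, relative to the motion of $w_n$.

\begin{lemma}\label{cut}
The following holds if $\eta$ is small enough. Let $(Q,n)$ be a piece with $e(Q)\leq\eta$, and suppose that $M_\lambda$ is regular up to level $h(Q)+1$ for some $\lambda\in Q$. Then there are $k\leq CV(Q)^\theta$, $k\geq1$, and a partition of $Q$, up to a null set, into dyadic squares $Q'$ with $|Q'|\leq2^{-b}|Q|$, such that each $(Q',n+k)$ is a piece. Writing $\Lambda_j(\lambda)=\|((f\circ M_\lambda)^j)'(w_n(\lambda))\|$, we have on each $Q'$
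\begin{equation}\label{along}
\begin{gathered}
\min_{j<k}\Lambda_j(\lambda)\geq\exp\left(-Ch(Q)^{1+\eps}\right),\qquad
\sum_{j=1}^{k-1}\frac{\Lambda_j(\lambda)}{d(w_{n+j})}\leq\frac C{d(Q)},\\
\|\dot w_{n+k}\|=\Lambda_k(\lambda)\,\|\dot w_n\|\,(1+O(e(Q))).
\end{gathered}
\end{equation}
Moreover, with $Y(\lambda)=\sum_{j<k}\omega(z_{n+j}(\lambda))$,
\begin{equation}\label{growth}
\langle Y\rangle_Q\leq CV(Q)^\theta,\qquad\sum_{Q'}\frac{|Q'|^2}{|Q|^2}\,V(Q')\leq\frac12V(Q)+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_*\in Q$ be the given regular parameter. Apply Lemma \ref{bind} to $M_{\lambda_*}$ and $w=w_n(\lambda_*)$. Let $k$, $z_j^*$, $\Lambda_j^*$ be the resulting time, orbit and derivatives, and write $d=d(w)$, $s=s(Q)$. The bound for $k$ follows from \eqref{hV}.

For $\lambda\in D_Q$, compare the $M_\lambda$-orbit of $w_n(\lambda)$ with the $M_{\lambda_*}$-orbit of $w$, up to time $k-1$. In Lemma \ref{shadow} we have $\xi\leq6s+Ce(Q)s\leq7s$, and by Lemma \ref{bind}(i) the relevant product is at most $C\eta$. So for $j<k$,
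\begin{equation}\label{close}
\Lambda_j(\lambda)=(1+O(\eta))\Lambda_j^*,\qquad z_{n+j}(\lambda)\in B(z_j^*,\eta_0d\Lambda_j^*).
\end{equation}
The first line of \eqref{along} now follows from Lemmas \ref{shadow} and \ref{bind}. Put $F=f\circ M_\lambda$, and let $X_\lambda=\dot M_\lambda/M_\lambda'$, a vector field of bounded spherical norm. The chain rule gives
$$\dot z_{n+j}=M_\lambda'(w_{n+j})\,(F^j)'(w_n)\left(\dot w_n+\sum_{l=0}^j\frac{X_\lambda(w_{n+l})}{(F^l)'(w_n)}\right).$$
By Lemma \ref{bind}(ii), the sum has norm $O(e(Q))\|\dot w_n\|$. This proves the rest of \eqref{along}, and it shows that on $D_Q$
\begin{equation}\label{speed}
\frac13\leq\frac{|Q|\,\|\dot z_{n+j}\|}{s\Lambda_j^*}\leq3\qquad(j<k).
\end{equation}
Also $s\Lambda_j^*\leq C\eta$, by Lemma \ref{bind}(i). So Lemma \ref{elem} applies to $z_{n+j}$, and the image of normalised area on $Q$ has density at most $C(s\Lambda_j^*)^{-2}$. By \eqref{close}, Lemma \ref{bind}(iii) and \eqref{hV},
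$$\langle Y\rangle_Q\leq C\,\frac{d^2}{s^2}\,h(Q)^{1+\eps}\leq Cu(Q)^{-2}h(Q)^\eps\leq CV(Q)^\theta .$$

Put $\zeta=z_{n+k-1}$. Let the squares $Q'$ be the maximal dyadic subsquares of $Q$ with
\begin{equation}\label{stop}
|Q'|\leq2^{-b}|Q|,\qquad\zeta(\lambda_{Q'})\notin Z,\qquad|Q'|\,\|\dot\zeta(\lambda_{Q'})\|\leq\eta\,\ell(\zeta(\lambda_{Q'})).
\end{equation}
They cover almost all of $Q$, since $\zeta^{-1}(Z)$ is closed and countable. The last inequality says exactly that $s(Q')\leq\eta d(Q')$ at time $n+k$. By \eqref{speed}, the set $\zeta(D_{Q'})$ lies within $18\eta\ell(\zeta(\lambda_{Q'}))$ of $\zeta(\lambda_{Q'})$. By Lemmas \ref{tile} and \ref{elem}, the function $\log\|\dot w_{n+k}\|$ therefore differs on $D_{Q'}$ from its central value by at most $2C_12^{-b}+C\eta<\log2$. So $(Q',n+k)$ is a piece.

If $|Q'|=2^{-b}|Q|$, then \eqref{close}, \eqref{speed} and Lemma \ref{bind}(iv) give
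$$u(Q')=\frac{|Q'|\,\|\dot\zeta(\lambda_{Q'})\|}{\varrho(\zeta(\lambda_{Q'}))}\geq2^{-b}\,\frac K3\,s\,\mu(w)\geq2u(Q).$$
Otherwise the parent of $Q'$ violates the last inequality in \eqref{stop}. Its centre lies in $D_{Q'}$, so $s(Q')\geq\eta d(Q')/8$, and hence $V(Q')\leq Ch(Q')^\gamma$. For $\lambda\in Q'$ we have $h(Q')^\gamma\leq C\omega(\zeta(\lambda))\leq CY(\lambda)$. In both cases, therefore, $V(Q')\leq V(Q)/4+CY$ on $Q'$. Averaging over $Q$ gives the bound $V(Q)/4+CV(Q)^\theta\leq V(Q)/2+C$.
\end{proof}

\noindent\emph{The exclusion of parameters.} Let $r$ be small, and put $T=\log(1/r)$ and $t_i=T+i$. All constants below are independent of $r$. By Lemmas \ref{start} and \ref{elem}, we can cover the annulus $r/2\leq|\lambda|\leq r$ by dyadic squares $Q_0$ of a common side $|Q_0|\asymp r$ such that, for each $v\in S$ and the corresponding $N$, the pair $(Q_0,N)$ is a piece with $V(Q_0)\leq C$. Fix one such square, and regard it as a probability space with normalised area.

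For each $v$ we construct generations of pieces, starting from $(Q_0,N)$. A piece $(Q,n)$ of generation $i$ is \emph{discarded} if $V(Q)>t_i^{1+\eps/2}$, or if there is no $\lambda\in Q$ for which $M_\lambda$ is regular up to level $t_i/3$. If it is not discarded, then $h(Q)\leq t_i^\theta$ by \eqref{hV}, and so $s(Q)\geq\exp(-Ct_i^\theta)$. Also $|Q|\leq e^{-t_i}$. Since $\theta(1+\eps)<1$, for large $T$ we obtain
\begin{equation}\label{err}
h(Q)+1\leq t_i/3,\qquad e(Q)\leq e^{-t_i/2}\leq\eta .
\end{equation}
So Lemma \ref{cut} applies, and it produces the pieces of generation $i+1$ inside $Q$.

Let $(Q_i,n_i)$ be the piece of generation $i$ containing $\lambda$. Put $V_i(\lambda)=V(Q_i)$, and let $Y_i(\lambda)$ be the sum from Lemma \ref{cut} for this piece. We set these quantities equal to $0$ where they are not defined. With respect to the filtration $(\mathcal F_i)$ generated by the pieces, \eqref{growth} gives
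\begin{equation}\label{drift}
\E(V_{i+1}\mid\mathcal F_i)\leq\tfrac12V_i+C,\qquad\text{and hence}\qquad\E V_i+\E Y_i\leq C .
\end{equation}
Call $\lambda$ \emph{good} if, for all $v\in S$ and all $i\geq0$,
\begin{equation}\label{good}
\sum_{j\leq i}(V_j+Y_j)\leq t_i^{1+\eps/2}.
\end{equation}
We also remove the null sets left out of the partitions. By Markov's inequality, the probability that \eqref{good} fails for some $i$ with $2^lT\leq t_i<2^{l+1}T$ is at most $C(2^lT)^{-\eps/2}$. So the good parameters have probability at least $1-CT^{-\eps/2}$.

\begin{lemma}\label{never}
Let $T$ be large and let $\lambda$ be good. Then no piece containing $\lambda$ is discarded, and $M_\lambda$ is regular up to every level.
\end{lemma}

\begin{proof}
Suppose that, for all $v$, the pieces of generation less than $i$ containing $\lambda$ are not discarded. This is void for $i=0$. We show that $M_\lambda$ is regular up to level $t_i/3$. Together with \eqref{good}, this implies that the pieces of generation $i$ containing $\lambda$ are not discarded, and the lemma follows by induction.

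Fix $v$, and let $\Lambda_n,A_n,L_n$ refer to the $M_\lambda$-orbit of $v$. By Lemma \ref{start}, $\|\dot w_N\|\asymp r^{\nu-1}\Lambda_N$. The errors in \eqref{err} are summable, so the last formula in \eqref{along} gives $\|\dot w_{n_j}\|\asymp r^{\nu-1}\Lambda_{n_j}$ for $j\leq i$. Put $H_j=r^{1-\nu}/|Q_j|$. Then $H_{j+1}\geq8H_j$ and $H_j\geq e^{t_j}$, and
\begin{equation}\label{H}
\Lambda_{n_j}\asymp s(Q_j)H_j,\qquad\Lambda_{n_j}\mu(w_{n_j})\asymp V_j^{-1/(2\gamma)}H_j .
\end{equation}
Since $A_{n_j}\geq\Lambda_{n_j}\mu(w_{n_j})$ and $V_j\leq t_j^{1+\eps/2}$, it follows that $L_{n_j}\geq t_j/2$ for $j\leq i$. As $L_n$ is non-decreasing, it suffices to check \eqref{R1} and \eqref{R2} for $n<n_i$. For $n\leq N$ they hold by the choice of $K_0$.

Let $n_j\leq n<n_{j+1}$ with $j<i$, so that $L_n\geq t_j/2$. By Lemma \ref{start} and \eqref{good},
$$\sum_{l=0}^n\omega(z_l)\leq CT+t_j^{1+\eps/2}\leq L_n^{1+\eps}$$
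for large $T$. This is \eqref{R1}. By \eqref{along} and \eqref{H}, the terms of $A_n$ with index in $[n_l,n_{l+1})$ add up to at most $C\Lambda_{n_l}/d(Q_l)\leq CH_l$. Also $A_N\leq CH_0$. Summing the geometric series and using \eqref{H} again,
$$A_n\leq CH_j\leq Ct_j^{(1+\eps/2)/(2\gamma)}\,\Lambda_{n_j}\mu(w_{n_j})\leq L_n^{\theta/2}\,\Lambda_{n_j}\mu(w_{n_j})$$
for large $T$. This is \eqref{R2}.
\end{proof}

\noindent\emph{The Collet--Eckmann condition.} Let $\lambda$ be good, and let $n_i\leq n<n_{i+1}$. By \eqref{along} and \eqref{H},
\begin{equation}\label{lower}
\log\Lambda_n\geq t_i-Ct_i^{\theta(1+\eps)}\geq i/2 .
\end{equation}
On the other hand, $n_{i+1}\leq N+C\sum_{j\leq i}V_j^\theta$. So it is enough to show that $\sum_{j\leq i}V_j^\theta=O(i)$ almost surely.

The martingale differences $\Delta_j=V_{j+1}^\theta-\E(V_{j+1}^\theta\mid\mathcal F_j)$ are bounded in $L^{1/\theta}$ by \eqref{drift}, and $1<1/\theta<2$. Chow's strong law \cite[Theorem 2.18]{HH} states that $\sum_{j\leq i}\Delta_j=o(i)$ almost surely whenever $\sum j^{-a}\E|\Delta_j|^a<\infty$ for some $a\in[1,2]$. It therefore applies here. By \eqref{drift} and Jensen's inequality, $V_{j+1}^\theta\leq2^{-\theta}V_j^\theta+C+\Delta_j$. Summing over $j$ gives the claim. With \eqref{lower}, we conclude that $M_\lambda\circ f$ satisfies (a) for almost every good $\lambda$.

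Let $\mathcal R$ be the set of $M\in\U$ which are regular up to every level and for which $M\circ f$ satisfies (a). This is a Borel set, and its definition does not involve the curve. We have shown that $\{\lambda:M_\lambda\in\mathcal R\}$ omits a proportion $O(T^{-\eps/2})$ of the annulus $r/2\leq|\lambda|\leq r$. So this set has density one at $0$, and by \eqref{polar} the set $\mathcal R$ has density one at the identity.

\bigskip
\noindent\emph{The invariant measure.} It remains to prove (b) and (c) for $M\in\mathcal R$. We use Lemma \ref{cut} again, now with the constant map $M$ and with the initial point as the variable. Thus $w_j(\lambda)$, $z_j(\lambda)$ is the $M$-orbit of $w_0(\lambda)=\lambda$. The proof of the lemma is unchanged, except that $X_\lambda=0$ and the hypothesis on $e(Q)$ is not needed. The regularity hypothesis always holds. The small dyadic squares $Q_0$ for which $(Q_0,0)$ is a piece cover $\C\setminus S$. On each of them we get pieces $(Q_i,n_i)$ of all generations almost everywhere, with $\sup_i\E V_i<\infty$.

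By Fatou's lemma, for almost every $\lambda$ there is a subsequence along which $V_i$ is bounded. Along it, $d(Q_i)$ and $s(Q_i)$ are bounded below, by \eqref{hV}, while $|Q_i|\to0$. So the derivatives of the iterates of $f\circ M$ are unbounded at almost every point. This proves (b).

Let $E$ be a forward invariant set for $f\circ M$ of positive area, and choose such a $\lambda$ at which $E$ has density one. By Lemma \ref{elem}, the iterates $w_{n_i}$ map disks about $\lambda_{Q_i}$ of radius comparable to $|Q_i|$, with bounded distortion, onto sets containing disks of a fixed radius. Passing to a limit, we find a disk in which $E$ has full measure. By (b) this disk contains a preimage of $\infty$, so by Picard's theorem one of its images omits at most two points. Hence $E$ has full measure in $\hc$.

Finally, let $\sigma_n$ be the mean of the images of normalised area on $Q_0$ under $z_0,\dots,z_{n-1}$, and fix $V_*>1$. Suppose that $V(Q)\leq V_*$. Then the time $k$ in Lemma \ref{cut} and the densities $C(s\Lambda_j^*)^{-2}$ in its proof are bounded in terms of $V_*$. For all pieces we have $k\leq CV(Q)^\theta$. Since $n_i\geq i$, every Borel set $E$ satisfies
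$$\sigma_n(E)\leq C(V_*)\area_\chi(E)+C\sup_i\E\left(V_i^\theta\mathbf 1_{V_i>V_*}\right)\leq C(V_*)\area_\chi(E)+CV_*^{\theta-1}.$$
So the densities of the $\sigma_n$ are uniformly integrable. A weak limit point in $L^1$ is an invariant probability density for $M\circ f$. The set where it is positive is forward invariant up to a null set. By the previous paragraph, the measure is equivalent to area and ergodic. This proves (c), and with it Theorem \ref{thm2}.

\bigskip
\noindent\emph{Proof of the Corollary and of Theorem \ref{thm1}(i).} The function $f(z)=i\pi\tan z$ has order one and singular values $\pm\pi$. Both are mapped to the repelling fixed point $0$, so $f$ is a Misiurewicz function. The curve $M_\lambda(z)=(1+\lambda)z$ is non-degenerate, because $\tan((1+\lambda)\pi)\neq0$ for small $\lambda\neq0$. Theorem \ref{thm2} now gives the claim on the tangent family. The claim on functions with at most three singular values follows from Lemma \ref{exist} and Theorem \ref{thm2}. For $m\leq1$, the functions in $\mathcal N_p$ have order at most $3/2$ and at most three singular values. So Theorem \ref{thm1}(i) follows as well.

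\section{Schwarzian derivatives of higher degree}

We now prove Theorem \ref{thm1}(ii). Let $f$ be a Misiurewicz Nevanlinna function of order $\rho\geq2$, let $(M_\lambda)$ be a non-degenerate curve, and fix $v\in S$. By \eqref{polar}, it suffices to find, for all small $r$, a set of area at least $cr^2$ in the annulus $r/2<|\lambda|<r$ on which $f\circ M_\lambda$ has an attracting cycle.

By Lemmas \ref{start} and \ref{elem}, this annulus contains a disk on which $w_N$ is injective with $\|\dot w_N\|\asymp1/r$, and whose image contains a spherical disk $U$ of radius $c_0$ with $\chi(U,P)\geq c_0$. Here $c_0$ does not depend on $r$. We first find many points of $U$ which the unperturbed map $f$ sends far into the sector $\Sigma$ of \eqref{N2}.

\bigskip
\noindent\emph{Returns to a compact set.} Let $Y=\{w:\chi(w,P)\geq\delta\}$, with $\delta<c_0$ small. Then $Y$ contains $U$ and a neighbourhood of $\infty$. Almost every $y\in Y$ returns to $Y$ infinitely often. Let $t$ be its first return time. Until then, $f(y)$ follows the orbit of a point of $P$. Since $f$ has no critical points and the cycles in $P$ are repelling, there is $q>1$ such that for $1\leq j\leq t$
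\begin{equation}\label{exc}
cq^{j-1}\|f'(y)\|\leq\|(f^j)'(y)\|\leq Cq^{j-t}\|(f^t)'(y)\|,\qquad\|(f^t)'(y)\|\asymp\frac{\|f'(y)\|}{\chi(f(y),P)} .
\end{equation}
Moreover, $d(f^j(y))\geq c$ for $2\leq j\leq t$. Put $G(y)=\log^+\|(f^t)'(y)\|$. The last quotient in \eqref{exc} is at most $C(1+|y|^2)\sum_{a\in P}|f'(y)/(f(y)-a)|$. By the lemma on the logarithmic derivative \cite{Hay}, the mean of its $\log^+$ over $|y|=R$ is $O(\log R)$. Hence $G$ is integrable on $Y$ for spherical area.

Cover $Y$ by finitely many disks $B_l$ of a fixed small radius, centred in $Y$, with $\overline{4B_l}\cap P=\emptyset$. All inverse branches of all iterates are defined on $4B_l$. They do not expand the hyperbolic metric of $\hc\setminus P$. So we may assume that their images have diameter less than $c_0/2$, and Koebe's theorems apply to them.

Call $t\geq0$ a \emph{visit} of $y\in Y$ if $f^t(y)\in Y$, and call $\log\|(f^t)'(y)\|$ its \emph{height}. By Lemma \ref{expand}, heights are bounded below. We claim that for measurable $\Phi\geq0$ and $\tau\geq1$,
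\begin{equation}\label{count}
\int_Y\ \sum_{\text{visits $t$ of height}\,\leq\tau}\Phi(f^t(y))\,d\area_\chi(y)\leq C\tau\int_Y\Phi\,d\area_\chi .
\end{equation}
Indeed, fix $l$ and an integer $j$, and consider the inverse branches $\varphi$ of iterates with $\|\varphi'\|\asymp e^{-j}$ on $B_l$. The sets $\varphi(B_l)$ have area comparable to $e^{-2j}$. They have bounded overlap, by Lemma \ref{expand} applied to $\bigcup_l\overline{B_l}$. So there are at most $Ce^{2j}$ such branches, and the visits of height in $[j,j+1)$ contribute at most $C\int_Y\Phi$. This proves \eqref{count}.

\begin{lemma}\label{trap}
Let $\Sigma'$ be a smaller sector whose closure lies in $\Sigma\cup\{0\}$. There is $C_3$ such that, for every large $K_2$, the following holds with some $c(K_2)>0$. For all large $R$ there is a set $E\subset U$ of area at least $c(K_2)$ such that for each $y\in E$ there is $n$ with
$$f^n(y)\in\Gamma:=\{z\in\Sigma':K_2R<|z|<2K_2R\}$$
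and such that the $\mathrm{id}$-orbit of $y$ satisfies $\Lambda_n+A_n+\sum_{j\leq n}\Lambda_j^{-1}\leq\exp(C_3R^\rho)$.
\end{lemma}

\begin{proof}
Let $U'$ be the disk concentric with $U$ of half the radius, and put $\tau=c_2R^2$ with $c_2$ small. For $y\in U'$, call a visit \emph{early} if it and all previous visits have height at most $\tau$. The sum of $G(f^t(y))$ over the early visits exceeds $\tau$.

Choose $g_0$ so large that $\int_{\{G>g_0\}}G$ is small, and apply \eqref{count} to $\Phi=G\mathbf 1_{G>g_0}$. Outside a quarter of $U'$ in area, the terms larger than $g_0$ add up to at most $\tau/2$. There are then at least $\tau/(2g_0)$ early visits. Next apply \eqref{count} to the indicator function of $\{|z|>R\}$, a set of area $O(R^{-2})$. If $c_2$ is small, then outside another quarter of $U'$ no early visit lies in this set. So on a set $U''$ of at least half the area of $U'$, there are at least $c\tau$ early visits, and the orbit has modulus at most $R$ up to the last of them.

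Let $\mathcal P$ be the set of pairs $(l,\varphi)$, where $\varphi$ is the branch of $f^{-t}$ on $4B_l$ sending $f^t(y)$ to $y$, for some $y\in U''$ and some early visit $t$ with $f^t(y)\in B_l$. Then $\varphi(B_l)\subset U$ and
$$\sum_{(l,\varphi)\in\mathcal P}\area_\chi(\varphi(B_l))\geq c\tau .$$
For $j<t$, the univalent map $f^j\circ\varphi$ omits $\infty$. By Koebe's theorems, its modulus on $B_l$ is at most $CR$.

Since $\J(f)=\hc$, each $B_l$ contains a point that is mapped to $\infty$ after $k_l\geq1$ steps. Fix a small disk about $\infty$ and the corresponding branches $\psi_l$ of $f^{-k_l}$ on it, so that $\psi_l$ has its image in $B_l$ and $f^j\circ\psi_l$ is bounded for $j<k_l$. Let $E$ be the union of the sets $\varphi(\psi_l(\Gamma))$ over $(l,\varphi)\in\mathcal P$. On such a set, the orbit has modulus at most $CR$ before the time $n=t+k_l$. So if $K_2$ is large, then $n$ is the first time at which the modulus exceeds $K_2R$. Consequently, for each $l$ these sets are pairwise disjoint, and
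$$\area_\chi(E)\geq c\tau\area_\chi(\Gamma)\geq cK_2^{-2}.$$

For $y\in E$ we have $\Lambda_n\leq Ce^\tau$. By Lemma \ref{expand}, there are at most $C\tau$ visits up to time $n$, and the derivatives at these visits lie between $c$ and $Ce^\tau$. Applying \eqref{exc} and \eqref{N1} between consecutive visits, we get
$$A_n\leq C\tau e^\tau,\qquad\sum_{j\leq n}\Lambda_j^{-1}\leq C\tau\exp(CR^\rho),$$
with constants independent of $K_2$. Since $\rho\geq2$, we have $\tau\leq c_2R^\rho$, and the lemma follows.
\end{proof}

\noindent\emph{Attracting cycles.} Put $T=\log(1/r)$, and define $R$ by $C_3R^\rho=T/10$. By \eqref{N2} we can fix $K_2$, independently of $r$, so that
$$\chi(f(z),v)\leq r^{\nu+2}\qquad\text{for }z\in\Sigma,\ |z|>K_2R/2 .$$
The parameters $\lambda$ in our disk with $y:=w_N(\lambda)\in E$ form a set of area at least $cr^2$. Fix one of them, let $n$ be the time given by Lemma \ref{trap} for $y$, and put $F=f\circ M_\lambda$.

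Let $w\in B(v,r^{\nu+1})$. The $M_\lambda$-orbit of $v$ satisfies $A_N\leq Cr^{-\nu}$, so Lemma \ref{shadow} gives $\chi(F^N(w),y)\leq Cr$. Now apply Lemma \ref{shadow} to the $\mathrm{id}$-orbit of $y$ and the $M_\lambda$-orbit of $F^N(w)$. Here $\xi\leq Cre^{T/10}$ and $\xi A_n\leq Cr^{4/5}$, so
$$\chi\left(M_\lambda(F^{N+n}(w)),f^n(y)\right)\leq Cr^{4/5}=o(1/R).$$
Since $f^n(y)\in\Gamma$, the point $M_\lambda(F^{N+n}(w))$ lies in $\Sigma$ and has modulus greater than $K_2R/2$. Therefore $F^{N+n+1}$ maps $B(v,r^{\nu+1})$ holomorphically into the closure of $B(v,r^{\nu+2})$, and so it has an attracting fixed point. This completes the proof of Theorem \ref{thm1}.

\end{document}
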